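\documentclass[a4paper]{article}

\usepackage{tikz}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\unb}{\mathsf{unb}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\PN}{\mathbf{PN}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\cond}{\leadsto}
\newcommand{\ext}[1]{\llbracket #1 \rrbracket}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Conditional Logic is Complete for the Disc\\ but not for the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Marti proved that every consistent non-nested formula of preferential conditional logic is true in some finite set of points in the plane. We determine when one fixed convex set suffices. With the axiom that the space is nonempty, the logic is complete for a convex set $U \subseteq \R^n$ if and only if $U$ is not a finite Boolean combination of half-spaces, and in that case it is strongly complete. Thus it is complete for the disc and, answering a question of Marti, incomplete for the whole plane. We then axiomatize the logic of $\R^n$ for every $n$. Exactly three logics occur, for $n = 1$, $n = 2$ and $n \geq 3$. All are decidable and only the first is finitely axiomatizable. We also settle Marti's questions about finite subsets of the line and about regular closed regions.
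\end{abstract}

\section{Introduction}

The preferential conditional logic of Burgess \cite{Burgess81} and Veltman \cite{Veltman85} is the logic of a conditional $\varphi \cond \psi$ which says that the best $\varphi$-worlds in a partial order satisfy $\psi$. Its non-nested part corresponds to System~P in nonmonotonic reasoning \cite{Kraus90}. Marti \cite{Marti23} gave this logic a geometric reading, in which the extreme points of a set take the place of its best elements. He proved that every consistent non-nested formula is true in a finite set of points in the Euclidean plane.

In this theorem the space depends on the formula. The classical results of spatial logic are stronger in this respect. The modal logic S4 is complete for each single Euclidean space \cite{McKinsey44}, and even strongly complete \cite{Kremer13}. Marti therefore asked whether conditional logic is complete for the whole plane, and whether it is complete for regular closed regions in compact convex sets \cite[Problems 8.1 and 8.2]{Marti23}. He also asked for the logics of the real line and of its finite subsets. In this paper we answer all of these questions.

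One axiom has to be added before the first question becomes interesting, because $\neg(\top \cond \bot)$ holds in every nonempty space. We write $\PN$ for preferential conditional logic with this axiom. Its only effect is to exclude the empty model.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.85]
 \foreach \a/\n in {90/1,210/2,330/3} {
  \fill[black!12] (\a-45:2) arc (\a-45:\a+45:2) -- cycle;
  \draw[dotted] (\a-45:2) -- (\a+45:2);
  \fill (\a:1.7) circle (1.5pt);
  \node at (\a+10:1.7) {$q$};
  \node at (\a:2.35) {$p_{\n}$};
 }
 \draw (0,0) circle (2);
 \node at (6,0.2) {$\begin{array}{l}
  p_i \land p_j \cond \bot \quad (i \neq j) \\
  \top \cond \neg q \\
  \neg(\neg p_i \cond \neg q)
 \end{array}$};
\end{tikzpicture}
\end{center}
\caption{Formulas that hold together in the disc but in no model on the whole plane.}
\label{fig:disc}
\end{figure}

Figure~\ref{fig:disc} shows what distinguishes the disc from the plane. The letter $q$ is true at the three dots, and $p_i$ is true in the rest of the $i$-th shaded cap. The conditional $\top \cond \neg q$ holds because the dots are surrounded by other points. The conditional $\neg p_i \cond \neg q$ fails because one dot sticks out once $p_i$ is removed. In the whole plane the same formulas would force each $p_i$ to contain a half-plane, and no three half-planes are pairwise disjoint.

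Our main result says that a shortage of disjoint caps is the only obstacle to completeness. Call a subset of $\R^n$ \emph{semilinear} if it is a finite Boolean combination of half-spaces.
\begin{quote}
A nonempty convex set $U \subseteq \R^n$ has the logic $\PN$ if and only if it is not semilinear. In that case every $\PN$-consistent set of formulas is true in a model on $U$.
\end{quote}
This is Theorem~\ref{thm:main}. For closed $U$ the condition says that $U$ is not a polyhedron. So Marti's theorem can be strengthened from single formulas to arbitrary sets of formulas, and from varying finite sets to one fixed disc, but not to the plane. Our second result, Theorem~\ref{thm:axioms}, gives explicit axioms for the logic $\Log(\R^n)$ of each Euclidean space. These logics form the chain
\[
 \PN \subsetneq \dots = \Log(\R^4) = \Log(\R^3) \subsetneq \Log(\R^2) \subsetneq \Log(\R).
\]
For regular closed regions the answer depends on which convex sets the semantic clause ranges over. It is negative for all convex sets and positive for the regular closed ones (Theorem~\ref{thm:regular}).

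The completeness proofs have three steps:
\begin{enumerate}
 \item We pass from a consistent theory to finite convex geometries.
 \item We extract orders from these geometries and lay them out along segments in space.
 \item We assign truth values to all remaining points without disturbing any conditional.
\end{enumerate}
The first step is taken from \cite{Marti23}, which builds on \cite{MartiPinosio20}. The second goes back to the decomposition of convex geometries into linear orders by Edelman and Jamison \cite{Edelman85}, and to the idea of Richter and Rogers \cite{Richter17}, also used in \cite{Marti23}, of placing these orders on rays. The third step has no counterpart for finite sets, and it is the source of the new axioms in dimension two and higher. We analyse it with lexicographic orders, which describe the semispaces of Hammer \cite{Hammer55} and Klee \cite{Klee56}.

Our axiom for finite subsets of the line expresses in the logic the theorem of Edelman and Saks \cite{Edelman88} that the convex dimension of a convex geometry is the width of its poset of copoints. Another description of convex dimension two is given in \cite{Adaricheva18}. The full line needs a further argument, because its orders can have ties. A hierarchy of logics indexed by dimension also occurs in topological modal logic \cite{Benthem03}.

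Sections \ref{sec:geometries} and~\ref{sec:logic} collect what we need about convex geometries and about the conditional. Section~\ref{sec:convex} proves the main result. Section~\ref{sec:spaces} axiomatizes and compares the logics of Euclidean spaces, and Section~\ref{sec:regular} treats regular closed regions.

\section{Convex geometries}
\label{sec:geometries}

This section fixes terminology and introduces the two kinds of orders that our constructions use.

\subsection{Basic definitions}

A \emph{convex geometry} is a set $W$ with a family of \emph{convex} subsets that is closed under arbitrary intersections and satisfies anti-exchange: if $C$ is convex and $x,y \notin C$ are distinct, then some convex superset of $C$ contains exactly one of $x$ and $y$. We always assume that $\emptyset$ is convex. Complements of convex sets are called \emph{feasible}. The least convex set containing $X$ is $\co(X)$, and $\ex(X) = \{x \in X \mid x \notin \co(X \setminus \{x\})\}$ is the set of \emph{extreme points} of $X$. An extreme point of $X$ is extreme in every subset of $X$ that contains it.

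We use two facts about finite convex geometries from \cite[Section~2]{Edelman85}. First, $\ex(X) = \ex(\co(X))$ for all $X$. Second, every chain of convex sets extends to one that leads from $\emptyset$ to $W$ by adding one point at a time.

A set $U \subseteq \R^n$ is a convex geometry whose convex sets are the intersections of $U$ with ordinary convex sets. Note that three collinear points of $U$ never lie in three pairwise disjoint feasible sets, since the complement of the set containing the middle point would not be convex. For standard facts about convexity in $\R^n$ we refer to \cite{Rockafellar70}.

\subsection{Critical pairs and admissible orders}

Let $W$ be a finite convex geometry. A pair $(A,b)$ is \emph{critical} if $A$ is maximal among the sets of which $b$ is an extreme point. Then $A$ and $A \setminus \{b\}$ are convex, and the latter is what is usually called a copoint. For $b \in X$ we have $b \in \ex(X)$ iff $X \subseteq A$ for some critical pair $(A,b)$. We order critical pairs strictly by
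\[
 (A,b) \sqsubset (A',b') \quad\text{iff}\quad A \subseteq A' \setminus \{b'\}.
\]
Two critical pairs are \emph{compatible} if they are comparable under $\sqsubset$ or have the same first component.

A total preorder $\preceq$ on $W$ is \emph{admissible} if every $w$ is extreme in $\{v \mid v \preceq w\}$. The $\preceq$-greatest elements of any set are then extreme in it. The preorder \emph{witnesses} $(A,b)$ if $A = \{v \mid v \preceq b\}$.

\begin{lemma} \label{lem:orders}
Any set of pairwise compatible critical pairs is witnessed by a single admissible total preorder. If the set is a $\sqsubset$-chain, then it is witnessed by an admissible linear order.
\end{lemma}
\begin{proof}
Let $A^1 \subset \dots \subset A^r$ be the distinct first components, and let $T^s$ consist of all $b$ such that $(A^s,b)$ is one of the pairs. The set $A^s \setminus T^s$ is the intersection of the convex sets $A^s \setminus \{b\}$ with $b \in T^s$, and for $s > 1$ it contains $A^{s-1}$ by compatibility. So the sets $A^s \setminus T^s$ and $A^s$ form a chain of convex sets. Extend it to a chain that adds one point at a time, and order the points by the time at which they are added. This linear order is admissible. Merging each interval $T^s$ into one indifference class keeps it admissible, because $T^s \subseteq \ex(A^s)$, and the result witnesses all the pairs. For a $\sqsubset$-chain every $T^s$ is a singleton.
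\end{proof}

\subsection{Lexicographic orders}

An orthonormal basis $(u_1,\dots,u_n)$ of $\R^n$ determines a \emph{lexicographic order}, in which $x < y$ iff the first nonzero number among $\ip{u_1}{y-x},\dots,\ip{u_n}{y-x}$ is positive. We call $u_1$ its \emph{direction}. Initial segments of such an order are convex. Conversely, if $C$ is convex and $x \notin C$, then there is a lexicographic order in which all of $C$ is strictly below $x$ \cite{Hammer55,Klee56}. To see this, choose a hyperplane through $x$ that has $C$ on one side, and continue inside the hyperplane by induction.

We say that $Y$ is \emph{cofinal in $X$} for a given order if $X \neq \emptyset$ and for every $x \in X$ there is $y \in X \cap Y$ with $x \leq y$.

\section{Conditional logic}
\label{sec:logic}

We recall the setting of \cite{Marti23} and then develop tools for evaluating conditionals in infinite models. References to numbered statements in \cite{Marti23} follow the arXiv version.

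\subsection{Syntax and semantics}

Fix countably many propositional letters. A \emph{formula} is a Boolean combination of conditionals $\alpha \cond \beta$, where $\alpha$ and $\beta$ are propositional. The logic $\PP$ extends classical reasoning by the axioms
\begin{align*}
 &\text{(Id)}\quad p \cond p, &&\text{(And)}\quad (p \cond q) \land (p \cond r) \to (p \cond q \land r),\\
 &\text{(CM)}\quad (p \cond q) \land (p \cond r) \to (p \land r \cond q), &&\text{(Or)}\quad (p \cond q) \land (r \cond q) \to (p \lor r \cond q).
\end{align*}
Its rules are modus ponens, uniform substitution, replacement of antecedents by classically equivalent ones, and classical weakening of consequents (RW). We write $\PP + \Gamma$ for the logic with additional axioms $\Gamma$. The logic $\PN$ is $\PP$ plus the normality axiom $\neg(\top \cond \bot)$ of Lewis \cite{Lewis73}.

A \emph{model} on a convex geometry $U$ assigns a subset of $U$ to each letter, and thereby a set $\ext{\alpha}$ to each propositional formula. The conditional $\alpha \cond \beta$ is true if $\ext{\alpha} \cond \ext{\beta}$, where for $X,Y \subseteq U$ we define that $X \cond Y$ iff
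\begin{equation} \label{eq:clause}
 \text{for each convex } C \nsupseteq X \text{ there is a convex } D \supseteq C \text{ with } X \nsubseteq D \text{ and } X \subseteq D \cup Y.
\end{equation}
The least candidate for $D$ is $\co(C \cup (X \setminus Y))$. Hence $X \cond Y$ iff
\begin{equation} \label{eq:hull}
 \text{for each convex } C, \quad X \subseteq \co(C \cup (X \setminus Y)) \text{ implies } X \subseteq C.
\end{equation}
In particular $X \cond Y$ implies $X \subseteq \co(X \cap Y)$, and $X \cond \emptyset$ holds only if $X = \emptyset$. The set of formulas true in all models on $U$ is $\Log(U)$. It is closed under the rules. We abbreviate
\[
 \Diamond(\alpha,\beta) = \neg(\alpha \cond \neg\beta) \qquad\text{and}\qquad \unb(\beta) = \Diamond(\top,\beta),
\]
and use the same notation for sets.

We need the following results from \cite{Marti23}.
\begin{itemize}
 \item[(M1)] $\PP$ is sound for \eqref{eq:clause}, even if the convex sets are replaced by an arbitrary family of sets (Proposition~3.2 and the remark before it).
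 \item[(M2)] In a finite convex geometry $X \cond Y$ iff $\ex(X) \subseteq Y$ (Proposition~3.5).
 \item[(M3)] For every maximal $\PP$-consistent set $\Sigma$ in finitely many letters there is a finite model in which exactly the formulas of $\Sigma$ are true and distinct points satisfy distinct sets of letters (Lemmas 4.3 and~4.4; Proposition~5.1 and Theorem~5.2 allow one to make $\emptyset$ convex).
\end{itemize}

\subsection{Realizations}

A \emph{realization} of a finite convex geometry $W$ in $U$ is a map $f : U \to W$ such that for all $a \in A \subseteq W$
\begin{equation} \label{eq:realization}
 f^{-1}(A) \cond f^{-1}(A \setminus \{a\}) \quad\text{iff}\quad a \notin \ex(A).
\end{equation}
We call $f(x)$ the \emph{colour} of $x$. By (Id), (And) and (RW), $f^{-1}(A) \cond f^{-1}(B)$ holds iff the left side of \eqref{eq:realization} holds for all $a \in A \setminus B$, that is, iff $\ex(A) \subseteq B$. So by (M2), pulling a valuation back along $f$ preserves the truth value of every formula.

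\begin{lemma} \label{lem:reduction}
Every formula that is consistent in $\PP + \Gamma$ is true in a model on a finite convex geometry $W$ with $\Gamma \subseteq \Log(W)$. Hence it is satisfiable in every space in which $W$ has a realization.
\end{lemma}
\begin{proof}
Extend the formula to a maximal $(\PP + \Gamma)$-consistent set, restrict this set to the letters of the formula, and apply (M3). Every subset of the resulting model is definable, and all substitution instances of $\Gamma$ in these letters are true in it. So $\Gamma$ is true under every valuation.
\end{proof}

\subsection{The conditional in Euclidean convexity}

\begin{lemma} \label{lem:cofinal}
In $\R^n$ we have $\Diamond(X,Y)$ iff $Y$ is cofinal in $X$ for some lexicographic order.
\end{lemma}
\begin{proof}
By \eqref{eq:hull}, $\Diamond(X,Y)$ says that there is a convex $C$ with $X \nsubseteq C$ and $X \subseteq \co(C \cup (X \cap Y))$. Given such a $C$, take $x \in X \setminus C$ and an order in which $C$ is strictly below $x$. If some $x' \in X$ were strictly above all of $X \cap Y$, then $\max(x,x')$ would lie outside $\co(C \cup (X \cap Y))$. So $Y$ is cofinal in $X$.

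Conversely, let $Y$ be cofinal in $X$ for the order given by $(u_1,\dots,u_n)$. If $X$ has a greatest element $x$, then $x \in Y$ and $C = \{y \mid y < x\}$ works. Otherwise put $X_0 = X$, and let $X_k$ be the set of points at which $\ip{u_k}{\cdot}$ attains its maximum on $X_{k-1}$. There is a least $k$ with $X_k = \emptyset$. Take $x \in X_{k-1}$ and $C = \{y \mid y < x\}$. Every $z \in X \setminus C$ lies in $X_{k-1}$, and by cofinality there is $z' \in X_{k-1} \cap Y$ with $\ip{u_k}{z'} > \ip{u_k}{z}$. The ray from $z'$ through $z$ eventually enters $C$. Thus $z \in \co(C \cup \{z'\})$.
\end{proof}

It follows that in $\R^n$ the formula $\unb(\beta)$ is true iff $\ext{\beta}$ is unbounded. Moreover, an unbounded $Y$ satisfies $\Diamond(X,Y)$ for every $X \supseteq Y$.

\begin{lemma} \label{lem:true}
Let $U \subseteq \R^n$ be convex, and let $X,Y,Z \subseteq U$ satisfy $Z \subseteq X \cap Y$ and $X \setminus Y \subseteq \co(Z)$. Assume that $Z$ is finite, or that $Z = \{z_0,z_1,\dots\}$ with $z_j \in H_j$ for pairwise disjoint feasible sets $H_j$ whose diameters tend to $0$. Then $X \cond Y$ in $U$.
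\end{lemma}
\begin{proof}
We first show that if $C \subseteq U$ is convex, $Z' \subseteq Z$ and $Z' \nsubseteq C$, then some $z \in Z'$ lies outside $\co(C \cup (Z' \setminus \{z\}))$. We use induction on the dimension of the affine hull of $C \cup Z'$. Dimension $0$ is trivial. Otherwise choose $y \in Z' \setminus C$ and a linear functional $\ell$, not constant on that affine hull, with $\ell \leq \ell(y)$ on $C$.

Suppose that $\ell$ attains a maximum on $Z'$, and let $F$ be the hyperplane on which $\ell$ has this value. Then $Z' \cap F \nsubseteq C$, so the induction hypothesis gives a point $z$ for $C \cap F$ and $Z' \cap F$. The same point works for $C$ and $Z'$, because these sets lie on one side of $F$. If there is no maximum, then for some $\varepsilon > 0$ infinitely many $z_j \in Z'$ have $\ell(z_j) > \ell(y) + \varepsilon$. For large such $j$ the set $H_j$ is disjoint from $C$. Then the convex set $U \setminus H_j$ contains $C \cup (Z' \setminus \{z_j\})$, and $z = z_j$ works.

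Now let $C \nsupseteq X$ be convex. If $Z \subseteq C$, then $D = C$ satisfies \eqref{eq:clause}. Otherwise take $z$ as above for $Z' = Z$, and a lexicographic order in which $C \cup (Z \setminus \{z\})$ is strictly below $z$. The set $D = \{y \in U \mid y < z\}$ omits $z \in X$. It contains $C$ and $\co(Z) \setminus \{z\} \supseteq X \setminus Y$.
\end{proof}

\section{Completeness for convex sets}
\label{sec:convex}

This section proves the main result.

\begin{theorem} \label{thm:main}
For a nonempty convex set $U \subseteq \R^n$ the following are equivalent:
\begin{enumerate}
 \item Every $\PN$-consistent set of formulas is true in some model on $U$.
 \item $\Log(U) = \PN$.
 \item $U$ is not semilinear.
\end{enumerate}
\end{theorem}

Since $\PN \subseteq \Log(U)$, item~1 implies item~2. Lemma~\ref{lem:semilinear} shows that item~2 implies item~3. The rest of the section derives item~1 from item~3.

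\subsection{Semilinear sets}

\begin{lemma} \label{lem:semilinear}
If $U$ is convex and semilinear, then some $\PN$-consistent formula is false in all models on $U$.
\end{lemma}
\begin{proof}
For $m \geq 2$ consider
\[
 \eta_m = \bigwedge_{1 \leq i < j \leq m} (p_i \land p_j \cond \bot) \;\land\; (\top \cond \neg q) \;\land\; \bigwedge_{i=1}^m \neg(\neg p_i \cond \neg q).
\]
This formula is consistent. It is true in the finite model that consists of the $m$ vertices of a simplex and its barycentre, where $p_i$ holds at the $i$-th vertex and $q$ at the barycentre.

Suppose that $\eta_m$ is true in a model on $U$. By \eqref{eq:hull} there are convex sets $C_i \neq U$ such that $D_i = \co(C_i \cup \ext{q})$ contains $\ext{\neg p_i}$. Since $\top \cond \neg q$ is true, $D_i \neq U$. So the sets $U \setminus D_i \subseteq \ext{p_i}$ are $m$ pairwise disjoint nonempty feasible sets.

It remains to bound the number of such sets. The set $U$ is a finite union of cells of a hyperplane arrangement. Each cell is the relative interior of a polyhedron $\co(V) + \operatorname{cone}(R)$ with $V$ and $R$ finite. Fix a point $o$ of the cell. Every point of the cell has the form $o + t(y - o)$ with $y$ in the polyhedron and $0 \leq t < 1$. Hence the cell is the convex hull of the segments $\{o + t(v-o) \mid 0 \leq t < 1\}$ for $v \in V$ and the rays $\{o + tr \mid t \geq 0\}$ for $r \in R$. So $U$ is the convex hull of finitely many sets $I_1,\dots,I_k$, each contained in a line. Every nonempty feasible set meets some $I_j$, and each $I_j$ meets at most two members of a family of pairwise disjoint feasible sets. Thus $\eta_{2k+1}$ has no model on $U$.
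\end{proof}

\subsection{Caps and chains}

The construction has a geometric and a logical ingredient, provided by the next two lemmas.

\begin{lemma} \label{lem:caps}
Let $U \subseteq \R^n$ be convex and not semilinear. There are pairwise disjoint feasible sets $H_0,H_1,\ldots \subseteq U$, an affine subspace $F$, and an isomorphism $\pi$ of convex geometries from $S = U \cap F$ onto a bounded convex set, with the following property. Each $\pi(H_j \cap S)$ is a nonempty intersection of $\pi(S)$ with an open half-space, and the diameters of these sets tend to $0$.
\end{lemma}
\begin{proof}
We use induction on the dimension of $U$, and may assume that $U$ has interior points. Let $K$ be the closure of $U$, so that $U$ contains the interior of $K$.

Suppose that $K$ is a polyhedron. Then $U$ is the union of the interior of $K$ and the sets $U \cap G$, where $G$ runs through the hyperplanes spanned by facets of $K$. Some $U \cap G$ is therefore not semilinear, and we apply the induction hypothesis to it, with $F \subseteq G$. Because $U$ lies on one side of $G$, the union of $U \setminus G$ with any convex subset of $U \cap G$ is convex. So the sets $H_j$ are also feasible in $U$.

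Suppose that $K$ is not a polyhedron. Write $K = K' \times \R^{n-d}$, where $K' \subseteq \R^d$ contains no line. The normals of the half-spaces containing $K'$ span $\R^d$, so after an affine change of coordinates $K' \subseteq [0,\infty)^d$. Let $F = \R^d \times \{0\}$, which we identify with $\R^d$. Then $S$ lies between $K'$ and its interior. The projective map
\[
 \pi(x) = x/(1 + x_1 + \dots + x_d)
\]
is a homeomorphism from $[0,\infty)^d$ onto $\Delta = \{y \in [0,\infty)^d \mid y_1 + \dots + y_d < 1\}$. Both $\pi$ and its inverse preserve segments and traces of half-spaces. Let $Q$ be the closure of $\pi(S)$. Since $\pi(K') = Q \cap \Delta$ and $K'$ is not a polyhedron, the compact convex set $Q$ is not a polytope.

So $Q$ has infinitely many extreme points. Choose extreme points $e_j$ and pairwise disjoint open balls $O_j \ni e_j$ whose radii tend to $0$. The compact set $\co(Q \setminus O_j)$ omits $e_j$. Hence there is an open half-space $G_j \ni e_j$ with $G_j \cap Q \subseteq O_j$, and it meets the dense subset $\pi(S)$ of $Q$. Put $H_j = U \cap (\pi^{-1}(G_j) \times \R^{n-d})$. This is the intersection of $U$ with a half-space, and thus feasible.
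\end{proof}

\begin{lemma} \label{lem:chain}
Let $\Sigma$ be maximal $\PN$-consistent and $(\gamma \cond \delta) \notin \Sigma$. There is a countable linear order with a valuation such that for all propositional $\alpha$ and $\beta$:
\begin{enumerate}
 \item If $(\alpha \cond \bot) \in \Sigma$, then no point satisfies $\alpha$. Otherwise there is a greatest $\alpha$-point.
 \item If $(\alpha \cond \beta) \in \Sigma$, then the greatest $\alpha$-point, if there is one, satisfies $\beta$.
 \item There is a greatest $\gamma$-point, and it does not satisfy $\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
These conditions form a first-order theory of linear orders with a unary predicate for each letter. By compactness and the L\"owenheim--Skolem theorem it suffices to satisfy the conditions that involve a given finite set of letters, including those of $\gamma$ and $\delta$. Take the model from (M3) for these letters. By (M2) there is $b \in \ex(\ext{\gamma}) \setminus \ext{\delta}$. Choose a critical pair $(A,b)$ with $\ext{\gamma} \subseteq A$ and an admissible linear order that witnesses it. Then $b$ is the greatest $\gamma$-point. The first two conditions follow from (M2), because the greatest element of a set is extreme in it.
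\end{proof}

\subsection{The construction}

\begin{proof}[Proof that item 3 implies item 1 in Theorem~\ref{thm:main}]
Let $\Sigma$ be maximal $\PN$-consistent, and enumerate the conditionals outside $\Sigma$ as $\gamma_j \cond \delta_j$ for $j \geq 0$. Let $L_j$ be the order that Lemma~\ref{lem:chain} gives for $\gamma_j \cond \delta_j$. It has a greatest element $t_j$, because $(\top \cond \bot) \notin \Sigma$.

Take $H_j$, $F$ and $S$ from Lemma~\ref{lem:caps}. For every convex $C \subseteq U$ and every $T \subseteq S$ we have
\begin{equation} \label{eq:section}
 \co(C \cup T) \cap S = \co((C \cap S) \cup T).
\end{equation}
Indeed, if $\lambda c + (1-\lambda)y \in F$ with $y \in F$ and $\lambda > 0$, then $c \in F$. From now on we identify $S$ with $\pi(S)$ when speaking of segments, affine functions and distances in $S$.

Write $H_j \cap S = \{x \in S \mid \ell_j(x) > 0\}$ with $\ell_j$ affine, and pick $x_j \in H_j \cap S$. Let $o$ be the midpoint of $x_0$ and $x_1$. Since the $H_j$ are disjoint, $\ell_j(o) < \ell_j(x_j)$ for all $j$. Embed $L_j$ in the part of the segment $(o,x_j]$ that lies in $H_j$, in such a way that $\ell_j$ increases along $L_j$. These points keep their valuation. All other points of $H_j$ get the valuation of $t_j$, and the points outside all $H_j$ get that of $t_0$. We show that a conditional is true in this model iff it belongs to $\Sigma$.

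Consider $\gamma_j \cond \delta_j$. Let $z$ be the greatest $\gamma_j$-point of $L_j$, and let $T$ be the set of points of $L_j$ below $z$. The point $t_j$ does not satisfy $\gamma_j \land \delta_j$, because it equals $z$ if it satisfies $\gamma_j$. Therefore $\ext{\gamma_j \land \delta_j} \subseteq (U \setminus H_j) \cup T$. On $(S \setminus H_j) \cup T$ we have $\ell_j < \ell_j(z)$, so \eqref{eq:section} gives $z \notin \co(\ext{\gamma_j \land \delta_j})$. Thus $\gamma_j \cond \delta_j$ is false.

Now let $(\alpha \cond \beta) \in \Sigma$, and put $X = \ext{\alpha}$ and $Y = \ext{\beta}$. If $(\alpha \cond \bot) \in \Sigma$, then $X = \emptyset$ and we are done. Otherwise let $z_j$ be the greatest $\alpha$-point of $L_j$, and let $Z = \{z_0,z_1,\dots\} \subseteq X \cap Y$. Every $t_j$ satisfies $\alpha \to \beta$. So each point of $X \setminus Y$ lies in some $L_j$, between $o$ and $z_j$. As $o$ lies between $z_0$ and $z_1$, we get $X \setminus Y \subseteq \co(Z) \subseteq S$. By Lemma~\ref{lem:true}, $X \cap S \cond Y \cap S$ holds in $S$.

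To verify \eqref{eq:hull} in $U$, let $C$ be convex with $X \subseteq \co(C \cup (X \setminus Y))$. By \eqref{eq:section} we have $X \cap S \subseteq \co((C \cap S) \cup (X \setminus Y))$, and so $X \cap S \subseteq C$ by \eqref{eq:hull} in $S$. In particular $X \setminus Y \subseteq C$, whence $X \subseteq C$.
\end{proof}

\section{The logics of Euclidean spaces}
\label{sec:spaces}

By Theorem~\ref{thm:main} no Euclidean space has the logic $\PN$. In this section we find the missing axioms.

\subsection{The axioms}

The following formula expresses that one order can account for both $\Diamond(p_i,q_i)$ and $\Diamond(p_j,q_j)$:
\[
 \kappa_{ij} = \Diamond(p_i \lor p_j, q_i \land \neg p_j) \lor \Diamond(p_i \lor p_j, q_j \land \neg p_i) \lor \bigl(\Diamond(p_i \lor p_j, q_i) \land \Diamond(p_i \lor p_j, q_j)\bigr).
\]
The axioms for finite subsets of the line and for the line are
\begin{align*}
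 &\bigwedge_{i=1}^3 \Diamond(p_i,q_i) \to \bigvee_{i \neq j} \Diamond(p_i \lor p_j,\, q_i \land (p_j \to q_j)), \tag{F}\\
 &\bigwedge_{i \in \Z_5} \Diamond(p_i,q_i) \to \bigvee_{i \in \Z_5} \kappa_{i,i+1}. \tag{L}
\end{align*}
For $k \geq 1$ let $\theta_k = \bigwedge_{i=1}^k (\Diamond(p_i,q_i) \land \neg\unb(q_i))$. The axioms for dimension three and higher are
\[
 \theta_k \to \bigvee_{I \subseteq \{1,\dots,k\}} \Bigl(\unb\bigl(\textstyle\bigwedge_{i \in I} \neg p_i\bigr) \land \unb\bigl(\textstyle\bigwedge_{i \notin I} \neg p_i\bigr)\Bigr). \tag{$\mathrm{S}_k$}
\]
For the plane, let $\LL = (L_1,\dots,L_k)$ be a tuple of lexicographic orders on $\R^2$ with directions $u_1,\dots,u_k$. Let $\Phi_\LL$ be the conjunction of the following formulas:
\begin{itemize}
 \item[(a)] $\kappa_{ij}$, whenever $i \neq j$ and $L_i = L_j$;
 \item[(b)] $\unb(\bigwedge \{\neg p_i \mid \ip{u_i}{v} > 0\})$, for each $v \neq 0$;
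 \item[(c)] $\neg\unb(\bigwedge_{i \in I} p_i)$, for each $I$ such that no $v \neq 0$ has $\ip{u_i}{v} \leq 0$ for all $i \in I$.
\end{itemize}
This finite conjunction depends only on which of the orders coincide and on the circular arrangement of the points $\pm u_i$. So we may take the $u_i$ among the vertices of a fixed regular $2k$-gon centred at the origin. The axioms for the plane are the finite formulas
\[
 \theta_k \to \bigvee\nolimits_{\LL} \Phi_\LL. \tag{$\mathrm{A}_k$}
\]

\begin{theorem} \label{thm:axioms}
\begin{enumerate}
 \item The formulas valid on all finite subsets of $\R$ are those of $\PP + \mathrm{F}$.
 \item $\Log(\R) = \PN + \mathrm{L}$.
 \item $\Log(\R^2) = \PN + \{\mathrm{A}_k \mid k \geq 1\}$.
 \item $\Log(\R^n) = \PN + \{\mathrm{S}_k \mid k \geq 1\}$ for all $n \geq 3$.
\end{enumerate}
\end{theorem}

The theorem follows from Lemma~\ref{lem:reduction}, the soundness lemma below, and the realizations built in Lemmas \ref{lem:finiteline}, \ref{lem:line}, \ref{lem:plane} and~\ref{lem:space}. The normality axiom ensures that the geometry to be realized is nonempty.

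\begin{lemma} \label{lem:sound}
$\mathrm{F}$ is valid on finite subsets of $\R$, $\mathrm{L}$ is valid on $\R$, $\mathrm{A}_k$ is valid on $\R$ and $\R^2$, and $\mathrm{S}_k$ is valid on $\R^n$ for all $n \geq 1$.
\end{lemma}
\begin{proof}
We write $p_i$ and $q_i$ also for the sets that they denote. In a finite subset of $\R$, the formula $\Diamond(p_i,q_i)$ says that the maximum or the minimum of $p_i$ is in $q_i$. If the antecedent of F holds, then two indices use the same end, say the maximum. Name them so that $\max p_i \geq \max p_j$. Then $\max p_i$ is extreme in $p_i \cup p_j$ and satisfies $q_i \land (p_j \to q_j)$.

For the other axioms assume the antecedent, and use Lemma~\ref{lem:cofinal} to choose lexicographic orders $L_i$, with directions $u_i$, such that $q_i$ is cofinal in $p_i$ for $L_i$. If $L_i = L_j$, then $\kappa_{ij}$ is true. Indeed, if some point of $p_i$ is strictly above all of $p_j$, then $q_i \setminus p_j$ is cofinal in $p_i \cup p_j$, and symmetrically. In the remaining case both $q_i$ and $q_j$ are cofinal in $p_i \cup p_j$. The line has only two lexicographic orders, so $L_i = L_{i+1}$ for some $i \in \Z_5$. This proves L.

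If $\theta_k$ is true, then $q_i$ is bounded, and so $\ip{u_i}{\cdot}$ is bounded above on $p_i$. Hence $tv \notin p_i$ for all large $t$ whenever $\ip{u_i}{v} > 0$. For $\mathrm{S}_k$ choose $v$ orthogonal to no $u_i$, put $I = \{i \mid \ip{u_i}{v} > 0\}$, and apply this to $v$ and $-v$.

In the plane we claim that $\Phi_\LL$ is true for $\LL = (L_1,\dots,L_k)$. We have just verified (a) and (b). For (c), note that $\bigcap_{i \in I} p_i$ lies in a polyhedron of the form $\{x \mid \ip{u_i}{x} \leq c \text{ for } i \in I\}$. This polyhedron has no nonzero recession direction and is therefore bounded. On the line, replace $L_i$ by the order on the plane with basis $((u_i,0),(0,1))$. Then (a) and (b) hold as before, and there are no conjuncts of type (c).
\end{proof}

In the completeness proofs we apply the axioms to critical pairs $(A_i,b_i)$ of a finite convex geometry, letting $p_i$ denote $A_i$ and $q_i$ denote $\{b_i\}$. If $b_i \in \ex(A_i \cup A_j)$, then $A_j \subseteq A_i$ by maximality. It follows that if $\kappa_{ij}$ is true, then the two pairs are compatible.

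\subsection{The line}

\begin{lemma} \label{lem:finiteline}
Every finite convex geometry $W$ that validates $\mathrm{F}$ has a realization in a finite subset of $\R$.
\end{lemma}
\begin{proof}
Apply F to three distinct critical pairs. We obtain $i \neq j$ such that $A_j \subseteq A_i$ and either $b_i \notin A_j$ or $b_i = b_j$. In the second case the two pairs would be equal, by maximality of $A_j$. So $(A_j,b_j) \sqsubset (A_i,b_i)$. By Dilworth's theorem \cite{Dilworth50} the critical pairs are covered by two $\sqsubset$-chains, which Lemma~\ref{lem:orders} turns into admissible linear orders $<_+$ and $<_-$. The extreme points of any set are exactly its greatest elements in these two orders. For $1 \leq r \leq |W|$, colour the integer $\pm r$ with the $r$-th element of $<_\pm$. By (M2) this is a realization.
\end{proof}

To \emph{lay out} a total preorder along a directed open interval means the following. Split the interval into consecutive subintervals without last points, one for each indifference class, in increasing order. Colour each subinterval with the members of its class so that each of them occurs cofinally.

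\begin{lemma} \label{lem:line}
Every nonempty finite convex geometry that validates $\mathrm{L}$ has a realization in $\R$.
\end{lemma}
\begin{proof}
Join two critical pairs by an edge if they are not compatible. By L this graph has no closed walk of length five, and hence no cycle of length three or five. We claim that it is bipartite. If not, take a shortest odd cycle. It has no chords and its length is at least seven.

Suppose that distinct vertices $u$ and $v$ of the cycle have the same first component. Then they are not adjacent, and they have the same $\sqsubset$-successors. Let $u'$ and $v'$ be their respective neighbours on the longer arc between them. This arc has at least four edges, so none of $u'v$, $uv'$ and $u'v'$ is an edge. Since $u'$ is compatible with $v$ but not with $u$, the only possibility is $u' \sqsubset v$. Symmetrically $v' \sqsubset u$. The first components of the compatible pairs $u'$ and $v'$ are comparable under inclusion. This gives $u' \sqsubset u$ or $v' \sqsubset v$, although both $u'u$ and $v'v$ are edges.

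So the vertices of the cycle have distinct first components, and two of them are adjacent iff they are $\sqsubset$-incomparable. There is no triangle, so by Dilworth's theorem two chains cover the cycle. This is impossible for an odd cycle, and the claim follows.

By Lemma~\ref{lem:orders} there are now two admissible total preorders that together witness all critical pairs. Lay them out along the two open rays from the origin, and colour the origin arbitrarily. For $a \in A$, the colour $a$ is cofinal in $f^{-1}(A)$ for one of the two orders of $\R$ iff $a$ is a greatest element of $A$ in one of the two preorders. This holds iff $a \in \ex(A)$. Lemma~\ref{lem:cofinal} gives \eqref{eq:realization}.
\end{proof}

\subsection{The plane and higher dimensions}

In this subsection $W$ is a nonempty finite convex geometry, $E = \ex(W)$, and $(A_1,b_1),\dots,(A_k,b_k)$ are all critical pairs with $b_i \notin E$. Then $\theta_k$ is true for these pairs, and $\unb(X)$ holds in $W$ iff $X$ meets $E$. By Lemmas \ref{lem:cofinal} and~\ref{lem:true}, a map $f : \R^n \to W$ is a realization if it satisfies three conditions:
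\begin{itemize}
 \item[(R1)] $f^{-1}(e)$ is unbounded for each $e \in E$.
 \item[(R2)] For each $i$, the set $f^{-1}(b_i)$ is cofinal in $f^{-1}(A_i)$ for some lexicographic order.
 \item[(R3)] If $a \in A \setminus \ex(A)$, then $f^{-1}(a) \subseteq \co(Z)$ for some finite $Z \subseteq f^{-1}(A \setminus \{a\})$.
\end{itemize}
Here (R1) and (R2) cover the case $a \in \ex(A)$ of \eqref{eq:realization}, for $a \in E$ and $a \notin E$ respectively. If $k = 0$, then $W = E$ and any map with (R1) will do. So assume that $k \geq 1$.

\begin{lemma} \label{lem:plane}
If some $\Phi_\LL$ is true for the pairs $(A_i,b_i)$, then $W$ has a realization in $\R^2$. In particular this holds if $W$ validates $\mathrm{A}_k$.
\end{lemma}
\begin{proof}
Let $u$ be one of the directions $u_i$, and let $u'$ be either of the two unit vectors orthogonal to $u$. By (a), the pairs $(A_i,b_i)$ for which $L_i$ has the basis $(u,u')$ are pairwise compatible. Take an admissible total preorder that witnesses them, also if there are none, and lay it out along the segment $\{u + tu' \mid 0 < t < \varepsilon\}$. We choose $\varepsilon$ so small that for every $i$ we have $\ip{u_i}{\cdot} < 1$ on all segments with $u \neq u_i$.

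Say that $e \in E$ is \emph{allowed} at $x \in \R^2$ if $e \notin A_i$ for all $i$ with $\ip{u_i}{x} > 0$. By (b), some colour is allowed at every point. Moreover, every $e \in E$ is allowed along a whole ray. For if $I = \{i \mid e \in A_i\}$, then $\unb(\bigwedge_{i \in I} p_i)$ is true, so by (c) there is $v \neq 0$ with $\ip{u_i}{v} \leq 0$ for all $i \in I$. We can therefore give every point outside the segments an allowed colour in such a way that (R1) holds.

A point outside the segments with a colour in $A_i$ has $\ip{u_i}{\cdot} \leq 0$. So the $L_i$-highest points of $f^{-1}(A_i)$ are those on the segment that belongs to $L_i$. The preorder on this segment witnesses $(A_i,b_i)$, which proves (R2).

For (R3) let $a \in A \setminus \ex(A)$. Then $a \notin E$, so the colour $a$ occurs only on the segments. By admissibility each segment has a point with a colour in $A$ that lies beyond all its points of colour $a$. Let $Z$ consist of one such point from each segment. The points of colour $a$ on the two segments at $u$ lie between the two points chosen there.
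\end{proof}

\begin{lemma} \label{lem:space}
If $W$ validates $\mathrm{S}_k$, then it has a realization in $\R^n$ for every $n \geq 3$.
\end{lemma}
\begin{proof}
The axiom yields a set $I$ and points $a^+,a^- \in E$ with $a^+ \notin A_i$ for $i \in I$ and $a^- \notin A_i$ for $i \notin I$. Let $m = \max(k,2)$. Choose admissible linear orders $<_1,\dots,<_m$ such that $<_i$ witnesses $(A_i,b_i)$ for $i \leq k$. Let $v$ be the first standard basis vector, and let $d_1,\dots,d_m$ be equally spaced unit vectors in a plane orthogonal to $v$. Choose numbers
\[
 \max\{0,\cos(2\pi/m)\} < t_1 < \dots < t_{|W|} \leq 1,
\]
and colour the two points $\pm v + t_r d_j$ with the $r$-th element of $<_j$. This puts a copy of the configuration of Richter and Rogers \cite{Richter17} in each of the hyperplanes $x_1 = \pm 1$. Colour all other points with $x_1 > 0$ by $a^+$ and all other points with $x_1 < 0$ by $a^-$. Colour the hyperplane $x_1 = 0$ with the elements of $E$ so that (R1) holds.

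Let $i \in I$. As $a^+ \notin A_i$, all points with a colour in $A_i$ have $x_1 \leq 1$, with equality only at points of the form $v + t_r d_j$. Among these, $\ip{d_i}{\cdot}$ is greatest at the point of colour $b_i$ on the $i$-th ray. So (R2) holds for any order whose basis begins with $(v,d_i)$. For $i \notin I$ use $(-v,d_i)$ instead.

For (R3) choose on each of the $2m$ rays a point with a colour in $A$ that lies beyond the point of colour $a$. Since $\sum_j d_j = 0$, the hull of the chosen points contains $v$ and $-v$. Hence it contains all points of colour $a$.
\end{proof}

\subsection{Comparing the logics}

\begin{theorem} \label{thm:compare}
We have $\PN \subsetneq \Log(\R^3) \subsetneq \Log(\R^2) \subsetneq \Log(\R)$, and all these logics are decidable. For $n \geq 2$ the logic $\Log(\R^n)$ has no axiomatization over $\PP$ that uses only finitely many letters.
\end{theorem}
\begin{proof}
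The inclusions follow from Theorem~\ref{thm:axioms} and Lemma~\ref{lem:sound}. The first is strict by Theorem~\ref{thm:main}. For the others consider
\begin{align*}
 \xi &= \bigwedge_{i=1}^3 \Diamond(p_i,q) \to \bigvee_{1 \leq i < j \leq 3} \Diamond(p_i \lor p_j,q),\\
 \zeta &= \Bigl(\neg\unb(q) \land \Diamond(p_0,q) \land \bigwedge_{i=1}^3 (\top \cond p_0 \lor p_i)\Bigr) \to \xi.
\end{align*}
The first is a variant of the formula $\delta_2$ in \cite[Section~7]{Marti23}. It is valid on the line, because two of the three witnessing orders coincide. It fails in the plane if $q$ is the centre $c$ of a triangle $y_1y_2y_3$ and $p_i$ is $T_i = \{c,y_1,y_2,y_3\} \setminus \{y_i\}$.

The formula $\zeta$ is valid in the plane. Under its assumptions each $p_i$ is bounded in the direction $u_i$ of its witnessing order, and the complement of $p_0 \cup p_i$ is bounded for $i \geq 1$. This forces $u_i = -u_0$, since otherwise the ray spanned by $u_0 + u_i$ eventually leaves both sets. Only two lexicographic orders have the direction $-u_0$, so again two of the orders coincide. To refute $\zeta$ in $\R^3$, put the triangle in the plane $x_1 = 1$, let $z = (-1,0,0)$, and take
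\[
 q = \{c,z\}, \qquad p_0 = \{x \mid x_1 \geq 0\} \cup \{z\}, \qquad p_i = \{x \mid x_1 < 0\} \cup T_i.
\]
The point $z$ is a lexicographic maximum of $p_0$, and $c$ is one of $p_i$. But $p_i \lor p_j \cond \neg q$ is true for $1 \leq i < j \leq 3$ by Lemma~\ref{lem:true}.

The proof of Theorem~\ref{thm:axioms} shows that a formula with $r$ letters is satisfiable on $\R^n$ iff it is satisfiable on a nonempty convex geometry with at most $2^r$ points that validates the relevant axiom L, $\mathrm{A}_k$ or $\mathrm{S}_k$. Here $k$ is the number of critical pairs $(A,b)$ with $b$ not extreme in the geometry, and for $n \geq 2$ and $k = 0$ no axiom is needed. This condition is decidable, as is the corresponding condition for $\PN$.

Finally fix $r$, and let $m > 2^{r+1}$. Let $G$ be the convex geometry on $\{b,e_1,\dots,e_m\}$ in which a set is convex iff it contains $b$ or has at most two elements. For $k = \binom{m}{2}$ the axiom $\mathrm{S}_k$ fails on $G$. To see this, let the $p_i$ run through the sets $\{b,e_s,e_t\}$ with $s \neq t$, and let each $q_i$ be $\{b\}$. The consequent would give two extreme points such that each $p_i$ omits one of them, and there are no such points.

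On the other hand, every formula of $\Log(\R^2)$ with at most $r$ letters is valid on $G$. Under any valuation three of the points $e_s$ agree on these letters, say $e_1$, $e_2$ and $e_3$. Form the convex geometry $G'$ by discarding the convex sets that contain $e_1$ but not $b$. A set that is definable from the $r$ letters contains $e_1$ only together with $e_2$ and $e_3$, so it has the same extreme points in $G$ and $G'$. In $G'$ the extreme point $e_1$ belongs to no critical pair $(A,b)$. Hence $\Phi_\LL$ is true for these pairs whenever the directions of $\LL$ are distinct and lie in an open half-plane. By Lemma~\ref{lem:plane}, $G'$ has a realization in the plane. So the formula is true in $G'$, and thus in $G$.

For $n \geq 2$ it follows that everything derivable from members of $\Log(\R^n)$ with at most $r$ letters is valid on $G$. This does not include $\mathrm{S}_k \in \Log(\R^n)$.
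\end{proof}

\section{Regular closed regions}
\label{sec:regular}

We turn to \cite[Problem~8.2]{Marti23}. Let $U \subseteq \R^2$ be compact and convex with nonempty interior. In a \emph{regular model} on $U$ the letters denote regular closed subsets of $U$, and the propositional connectives are computed in the Boolean algebra of these sets. Thus disjunction is union, and negation is the closure of the complement. The sets $C$ and $D$ in \eqref{eq:clause} may now range over all convex sets, as in the literal statement of the problem, or over those in the algebra.

\begin{theorem} \label{thm:regular}
\begin{enumerate}
 \item If $C$ and $D$ range over all convex subsets of $U$, then the formula $(\top \cond \neg p) \to (p \cond \neg p)$ is true in all regular models. It is not in $\PN$.
 \item If $C$ and $D$ range over the regular closed convex subsets of $U$, and $U$ is not a polygon, then the formulas true in all regular models on $U$ are exactly those of $\PN$.
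\end{enumerate}
\end{theorem}
\begin{proof}
For item~1 note that for compact $X$ we have $X \cond Y$ iff $\ex(X) \subseteq Y$. One direction follows from $X \subseteq \co(X \cap Y)$. For the other, given $C \nsupseteq X$, take a lexicographic order in which $C$ is strictly below some point of $X$. By compactness $X$ has a greatest element $z$, which is extreme, and $D = \{y \in U \mid y < z\}$ satisfies \eqref{eq:clause}.

Now let $x$ be an extreme point of $\ext{p}$ outside $\ext{\neg p}$. Then $\ext{p}$ contains a neighbourhood of $x$ in $U$, so $x$ is extreme in $U$. Hence $\top \cond \neg p$ is false. This shows that the formula is true in all regular models. It fails in the ordinary model on three collinear points in which $p$ holds only at the middle one.

For item~2, the clause mentions only the order and the joins of the Boolean algebra. So $\PP$ is sound by (M1) and Stone's representation theorem. Normality follows by taking $C = \emptyset$. For completeness we realize an arbitrary nonempty finite convex geometry $W$, with regular closed sets $R_A$ in the role of the sets $f^{-1}(A)$ in \eqref{eq:realization}.

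Choose admissible linear orders $<_1,\dots,<_m$, with $m \geq 3$, that together witness all critical pairs. The last paragraph of the proof of Lemma~\ref{lem:caps}, with $Q = U$, gives pairwise disjoint nonempty caps $H_j = \{x \in U \mid \ell_j(x) > 0\}$ with $\ell_j$ affine. Pick points $x_j \in H_j$ in the interior of $U$. No three are collinear, so their barycentre $o$ is interior to their hull. On $(o,x_j) \cap H_j$ place one point for each colour, in the order $<_j$. If $Z$ consists of one of these points from each segment, then $o$ is interior to $\co(Z)$, and so are all points that precede a member of $Z$ on its segment.

Replace the points by closed discs of the same colour, centred at them and contained in $H_j$ and in the interior of $U$. Make the discs so small that the last statement remains true of them, for each of the finitely many choices of centres $Z$, and that $\ell_j$ is smaller on each disc in $H_j$ than on the next. Colour the rest of $H_j$ with the greatest element of $<_j$, and all remaining points with some fixed extreme point of $W$. Let $R_A$ be the closure of the interior of the set of points with a colour in $A$. The boundaries of the pieces are nowhere dense, so $A \mapsto R_A$ is a Boolean homomorphism.

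Let $a \in \ex(A)$. Then $a$ is the greatest element of $A$ in some order $<_j$. Choose $c > 0$ below the values of $\ell_j$ on the disc of colour $a$ in $H_j$ and above its values on the preceding discs. The regular closed convex set $C = \{x \in U \mid \ell_j(x) \leq c\}$ contains $R_{A \setminus \{a\}}$ but not $R_A$. So $R_A \cond R_{A \setminus \{a\}}$ fails.

Let $a \in A \setminus \ex(A)$. Then $R_{\{a\}}$ is a finite union of discs. By admissibility it lies in the interior of $\co(Z)$ for a set $Z$ of centres with colours in $A \setminus \{a\}$. Let $C \nsupseteq R_A$ be regular closed and convex. If $Z \subseteq C$, take $D = C$. Otherwise there are a nonzero linear functional $\ell$ and a number $c < \max_Z \ell$ such that $\ell \leq c$ on $C \cup R_{\{a\}}$. Then $D = \{x \in U \mid \ell(x) \leq c\}$ is regular closed and satisfies \eqref{eq:clause}. So $R_A \cond R_{A \setminus \{a\}}$ holds.
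\end{proof}

\section{Conclusion}

We have found the convex sets for which preferential conditional logic is complete, and the logics of all Euclidean spaces. Like the main theorem of \cite{Marti23}, these results concern formulas without nested conditionals. Two questions about such formulas remain. Theorem~\ref{thm:main} shows that every semilinear convex set validates additional formulas, but we have axiomatized them only for the spaces $\R^n$.

\begin{problem}
What is the logic of a given semilinear convex set, such as a triangle or a half-plane? Is it always decidable?
\end{problem}

For the spaces $\R^n$ we have proved completeness for single formulas only. The finite realizations of Section~\ref{sec:spaces} do not obviously fit together into a model of an infinite theory.

\begin{problem}
Is every set of formulas that is consistent with $\Log(\R^n)$ true in some model on $\R^n$?
\end{problem}

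\begin{thebibliography}{99}

\bibitem{Adaricheva18}
K.~Adaricheva and G.~Gjonbalaj.
Description of closure operators in convex geometries of segments on a line.
arXiv:1808.02561, 2018.

\bibitem{Benthem03}
J.~van Benthem, G.~Bezhanishvili, and M.~Gehrke.
Euclidean hierarchy in modal logic.
\emph{Studia Logica}, 75:327--344, 2003.

\bibitem{Burgess81}
J.~P. Burgess.
Quick completeness proofs for some logics of conditionals.
\emph{Notre Dame Journal of Formal Logic}, 22:76--84, 1981.

\bibitem{Dilworth50}
R.~P. Dilworth.
A decomposition theorem for partially ordered sets.
\emph{Annals of Mathematics}, 51:161--166, 1950.

\bibitem{Edelman85}
P.~H. Edelman and R.~E. Jamison.
The theory of convex geometries.
\emph{Geometriae Dedicata}, 19:247--270, 1985.

\bibitem{Edelman88}
P.~H. Edelman and M.~E. Saks.
Combinatorial representation and convex dimension of convex geometries.
\emph{Order}, 5:23--32, 1988.

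\bibitem{Hammer55}
P.~C. Hammer.
Maximal convex sets.
\emph{Duke Mathematical Journal}, 22:103--106, 1955.

\bibitem{Klee56}
V.~L. Klee.
The structure of semispaces.
\emph{Mathematica Scandinavica}, 4:54--64, 1956.

\bibitem{Kraus90}
S.~Kraus, D.~Lehmann, and M.~Magidor.
Nonmonotonic reasoning, preferential models and cumulative logics.
\emph{Artificial Intelligence}, 44:167--207, 1990.

\bibitem{Kremer13}
P.~Kremer.
Strong completeness of S4 for any dense-in-itself metric space.
\emph{Review of Symbolic Logic}, 6:545--570, 2013.

\bibitem{Lewis73}
D.~Lewis.
\emph{Counterfactuals}.
Blackwell, 1973.

\bibitem{Marti23}
J.~Marti.
Conditional logic is complete for convexity in the plane.
\emph{Review of Symbolic Logic}, 16(2):529--552, 2023. arXiv:2006.00604.

\bibitem{MartiPinosio20}
J.~Marti and R.~Pinosio.
A discrete duality between nonmonotonic consequence relations and convex geometries.
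\emph{Order}, 37:151--171, 2020.

\bibitem{McKinsey44}
J.~C.~C. McKinsey and A.~Tarski.
The algebra of topology.
\emph{Annals of Mathematics}, 45:141--191, 1944.

\bibitem{Richter17}
M.~Richter and L.~G. Rogers.
Embedding convex geometries and a bound on convex dimension.
\emph{Discrete Mathematics}, 340:1059--1063, 2017.

\bibitem{Rockafellar70}
R.~T. Rockafellar.
\emph{Convex Analysis}.
Princeton University Press, 1970.

\bibitem{Veltman85}
F.~Veltman.
\emph{Logics for Conditionals}.
PhD thesis, University of Amsterdam, 1985.

\end{thebibliography}

\end{document}
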